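\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Av}{\mathrm{Av}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Exact Closure of Nonextensive Index, Fractal Dimension, and Anomalous Diffusion in Sandpiles on Transient Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-organized critical system is often summarized by the Tsallis index $q$ of its event sizes, the fractal dimension $D$ of its support, and the exponent $\alpha$ of anomalous diffusion. A recent proposal places these numbers on a single postulated curve. Here we derive their relation from the dynamics of the Abelian sandpile, on every transient graph with power-law volume growth and Green function. No symmetry or exact self-similarity is assumed. Up to constant factors, the size of a toppling wave has tail $s^{-1+2/(\alpha D)}$ for $2<\alpha D<4$, $(\ln s/s)^{1/2}$ for $\alpha D=4$, and $s^{-1/2}$ for $\alpha D>4$. Hence $q=\max\{5/3,\,(3\alpha D-2)/(2\alpha D-2)\}$. The same laws hold for avalanches started at a site that is open to the sink. For avalanches started at a conservative site we prove the upper bounds in all cases, and the lower bounds for $\alpha D>4$. Every admissible pair $(D,\alpha)$ occurs, so the closure is a surface and cannot be reduced to a curve.
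\end{abstract}

\maketitle

\section{INTRODUCTION}

Self-organized critical systems combine broad event-size distributions, fractal geometry and anomalous transport. These are measured by the Tsallis index $q$~\cite{Tsallis}, the dimension $D$, and the exponent $\alpha$ in $\langle x^2\rangle\sim t^\alpha$. Sotolongo-Costa, Weberszpil and Mora-Ramos~\cite{Troika} proposed the ``Troika closure'' $q=1+1/D$, $\alpha=D/(2D-1)$. They select the second relation by its simplicity and its values at $D=1$ and $D=\infty$. These conditions do not determine it, since $(D+1)/(2D)$ meets them equally well. A closure has to be derived from a dynamics.

The standard dynamics is the Abelian sandpile~\cite{BTW,Dhar}, whose avalanches split into waves of topplings~\cite{IKP}. Scaling arguments predict the wave exponents on Euclidean lattices~\cite{KLGP}. On fractals they predict the size exponent $2-w/D$, where $w=2/\alpha$ is the walk dimension~\cite{DV,DPV}. After the first rigorous inequalities~\cite{BHJ}, Hutchcroft~\cite{Hut} proved mean-field behavior in high dimensions. His general theorem gives the forest volume exponent $1/2$ whenever $\alpha D>4$. Hutchcroft and Sousi~\cite{HS} found the logarithmic corrections for the forest on $\Z^4$. Li, Liu and Shiraishi~\cite{LLS} obtained the exponents on $\Z^3$ up to subpolynomial errors, using fine estimates for loop-erased walk on that lattice. Further recent work treats a hierarchical lattice~\cite{CCC} and waves in the plane and higher dimensions~\cite{Pricing}. We know of no proof for general fractals with $2<\alpha D\le4$.

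In this paper we prove the wave laws, up to constants, in the whole transient range $\alpha D>2$. The proof needs only the volume growth and the Green function. It gives a continuum of exact non-mean-field exponents, and on $\Z^3$ it removes the subpolynomial errors in the radius and size tails. Table~\ref{tab} lists examples.

\begin{table}[h]
\caption{Wave-size tails given by the Theorem. SG is the Sierpi\'nski gasket graph, and its powers are Cartesian products.}
\label{tab}
\begin{tabular}{lcccc}
Graph & $D$ & $\alpha$ & Tail, up to constants & $q$\\ \hline
SG$^2$ & $\log_2 9$ & $\log_5 4$ & $s^{-1+\ln5/\ln9}$ & $1.789$\\
$\Z^3$ & $3$ & $1$ & $s^{-1/3}$ & $7/4$\\
$\Z^4$ & $4$ & $1$ & $(\ln s/s)^{1/2}$ & $5/3$\\
SG$^3$ & $\log_2 27$ & $\log_5 4$ & $s^{-1/2}$ & $5/3$\\
$\Z^d$, $d\ge5$ & $d$ & $1$ & $s^{-1/2}$ & $5/3$\\ \hline
\end{tabular}
\end{table}

\subsection{Model and main result}

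Let $G$ be an infinite connected graph with distance $d$, closed balls $B(x,r)$ and Laplacian $\Delta$ (degree minus adjacency). Let $g_U(x,y)\deg y$ be the mean number of visits to $y$ by a simple random walk from $x$ before it leaves $U$, and put $g=g_G$. These functions are symmetric. We assume, uniformly in $x,y$ and $r\ge1$,
\begin{equation}
|B(x,r)|\asymp r^D,\qquad g(x,y)\asymp(1+d(x,y))^{-\zeta},\qquad \zeta=D-w>0,\quad w\ge2. \label{H}
\end{equation}
Here $\asymp$ means equality up to constant factors. All constants depend only on $D$, $w$ and the constants in~\eqref{H}. Degrees are bounded by some $d_*$, by the first condition. Grigor'yan and Telcs~\cite{GT} proved that~\eqref{H} is equivalent to two-sided sub-Gaussian heat kernel bounds with exponents $D>w$. The mean-square displacement is therefore of order $t^\alpha$, with $\alpha=2/w$.

The sandpile lives on a finite set $V$. A site $x$ with at least $\deg x$ grains topples, sending one grain to each neighbor. Grains that leave $V$ are lost. Take $\eta$ from the stationary law, which is uniform on the recurrent configurations, and add a grain at $o\in V$.

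If $o$ is unstable, topple it once and then relax every other site. The set that has toppled is the first wave $W_1$. Repeat while $o$ is unstable, obtaining $W_2,W_3,\dots$. No site topples twice in one wave. The avalanche has cluster $\Av=\bigcup_iW_i$ and $S=\sum_i|W_i|$ topplings. Define the wave measure and the radius by
\[
\mu(f)=\E\sum_if(W_i),\qquad R(A)=\max_{x\in A}d(o,x).
\]
Thus $\mu$ counts waves per added grain. Finally, set
\begin{equation}
\Lambda(r)=\begin{cases}r^D,&D<2w,\\ r^D/\ln(er),&D=2w,\\ r^{2w},&D>2w,\end{cases}
\qquad\qquad p(r)=\frac{r^w}{\Lambda(r)}. \label{Lambda}
\end{equation}
The function $\Lambda(r)$ will turn out to be the size of a wave of radius $r$.

\begin{theorem}
Assume~\eqref{H}. There is a constant $K$ such that the following hold for every site $o$, every $r\ge1$ and every finite $V\supset B(o,Kr)$.
\begin{enumerate}
\item[(a)] Waves satisfy $\mu(R(W)\ge r)\asymp\mu(|W|\ge\Lambda(r))\asymp p(r)$.
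\item[(b)] If $o$ is open, meaning that it has one extra edge to the sink, then $\Prob(R(\Av)\ge r)\asymp\Prob(S\ge\Lambda(r))\asymp p(r)$.
\item[(c)] Without the extra edge, $\Prob(R(\Av)\ge r)$, $\Prob(|\Av|\ge\Lambda(r))$ and $\Prob(S\ge\Lambda(r))$ are at most $Cp(r)$. If $D>2w$, all three are also at least $cp(r)$.
\end{enumerate}
\end{theorem}

\subsection{Relation between waves and spanning trees}

Merge $V^c$ into one sink, and let $\mathcal N$ be the number of spanning trees of the resulting graph. Give weight $1/\mathcal N$ to each spanning forest with two trees, one containing $o$ and the other the sink. Under these weights, the vertex set of the tree of $o$ is distributed as $\mu$~\cite{IKP,JR,BHJ}. We write $\mu$ for this forest measure too. Its total mass is $g_V(o,o)\asymp1$.

Part (b) follows from (a). An open site loses $\deg o+1$ grains and regains at most $\deg o$, so there is at most one wave. The extra edge leaves the two-tree forests unchanged and multiplies $\mathcal N$ by $1+g_V(o,o)$. A nonempty avalanche therefore has distribution $\mu/(1+g_V(o,o))$.

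We sample forests by Wilson's algorithm~\cite{Wilson}. Start with a set of roots. From chosen sites, in any order, run a walk until it hits the current set, and add its loop erasure. This produces the paths from those sites to the roots in the uniform forest. The roots $V^c$ give the uniform spanning tree, and the roots $V^c\cup\{o\}$ give $\mu/g_V(o,o)$.

For a set $\mathcal G$, let $F(\mathcal G)$ consist of $V^c$ and the paths from $\mathcal G$ to the sink in the uniform spanning tree. Then
\begin{equation}
\mu(x\in W,\ W\cap\mathcal G=\emptyset)=\E\,g_{V\setminus F(\mathcal G)}(o,x). \label{ghost}
\end{equation}
To see this, fix a possible union $F$ of these paths and merge it with the sink. By the matrix-tree theorem, $F$ has $\det\Delta|_{V\setminus F}$ completions to a spanning tree. It has $g_{V\setminus F}(o,x)\det\Delta|_{V\setminus F}$ completions to a two-tree forest in which $o$ and $x$ are both separated from the sink. Sum over $F$ and divide by $\mathcal N$. The case $\mathcal G=\emptyset$ is Dhar's formula $\mu(x\in W)=g_V(o,x)$.

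\subsection{Random-walk estimates}

Summing~\eqref{H} over dyadic shells gives, for $r\ge1$,
\begin{equation}
\sum_{y\in B(x,r)}g(z,y)\le Cr^w\quad\text{for all }z,\qquad
\sum_{y\in B(x,r)}g(z,y)^2\le \frac{Cr^{2w}}{\Lambda(r)}\quad\text{for }z\in B(x,r). \label{sums}
\end{equation}
By the Markov property, the total time $L$ that a walk spends in a ball of radius $r$ then satisfies
\begin{equation}
\E L^k\le C_kr^{kw}. \label{Kac}
\end{equation}
If $\tau$ is the exit time from $U$, then $g_U(y,z)=g(y,z)-\E_y\,g(X_\tau,z)$. So for a large constant $\kappa\ge2$,
\begin{equation}
g_{B(x,\kappa r)}(y,z)\ge cr^{-\zeta},\qquad y,z\in B(x,r). \label{killed}
\end{equation}
Hence a walk started at the center of a ball of radius $r$ has mean exit time at least $cr^w$. By~\eqref{Kac} and the second-moment inequality, this time exceeds $c'r^w$ with probability at least $c'$.

For a finite set $J$, let $h_J(v)$ be the probability that a walk from $v$ ever hits $J$. The last-exit formula reads
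\[
h_J(v)=\sum_{x\in J}g(v,x)e_J(x),\qquad e_J(x)=\deg x\cdot\Prob_x(\text{no return to }J).
\]
The capacity $\capa J=\sum_xe_J(x)$ is monotone, subadditive and at most $d_*|J|$.

Suppose $J\subset B=B(y,\rho)$. Then $h_J(y)\ge c\rho^{-\zeta}\capa J$, while $h_J\le C(\kappa\rho)^{-\zeta}\capa J$ outside $B(y,\kappa\rho)$. By~\eqref{sums}, the average of $h_J$ over $B$ is at most $C\rho^{-\zeta}\capa J$. After enlarging $\kappa$ once, we obtain
\begin{equation}
\Prob_y\bigl(\text{hit $J$ before leaving }B(y,\kappa\rho)\bigr)\ge\frac{c}{|B|}\sum_{v\in B}h_J(v). \label{local}
\end{equation}

\subsection{Absorption by tree branches}

The key step is that about $\rho^D/\Lambda(\rho)$ branches make a ball of radius $\rho$ absorbing, whatever tree is already present.

\begin{lemma}
There are constants $C_0,c_0>0$ with the following property. Let $B=B(y,\rho)$ with $\rho\ge1$, and let $F\supset V^c$ be any set. Enlarge $F$ by Wilson's algorithm from Poisson points in $B$, of intensity $t\ge C_0/\Lambda(\rho)$ per site, taken in random order. Then an independent walk from $y$ hits the enlarged set before leaving $B(y,\kappa\rho)$ with probability at least $c_0$.
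\end{lemma}

\begin{proof}
Let $\Phi(F)\in[0,1]$ be the average of $h_{F\cap B}$ over $B$. It increases with $F$. Let $X$ and $Y$ be independent walks from independent uniform points of $B$. Let $\gamma$ be the loop erasure of $X$ stopped on hitting $F$. We claim that, for a small constant $\delta$,
\begin{equation}
\Phi(F)\le\delta\quad\Longrightarrow\quad\E\,[\Phi(F\cup\gamma)-\Phi(F)]\ge c\,\Lambda(\rho)/\rho^D. \label{gain}
\end{equation}

\emph{The two walks meet.} Put $U=\{v\in B:h_{F\cap B}(v)\le1/2\}$, which is disjoint from $F$. Let $a(v)$ be the mean number of visits of $X$ to $v$ before it leaves $U$. By~\eqref{sums}, $a(v)\le C\rho^{w-D}$.

The walk $X$ ever visits $B\setminus U$ with probability at most $2\delta$. Its mean exit time from $B$ is at least $c\rho^w$, and is at most $C\rho^w$ from any starting point. So for small $\delta$,
\[
\sum_va(v)\ge(c-2C\delta)\rho^w\ge c'\rho^w.
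\]
Let $Z$ count the pairs $(m,n)$ with $X_m=Y_n$, both times preceding the respective exits from $U$. Cauchy--Schwarz, the Markov property and~\eqref{sums} give
\[
\E Z=\sum_va(v)^2\ge c\rho^{2w-D},\qquad
\E Z^2\le C\sum_{v,v'\in B}\bigl(a(v)+a(v')\bigr)^2g(v,v')^2\le\frac{C\rho^{4w-D}}{\Lambda(\rho)}.
\]

\emph{A meeting survives loop erasure.} We use the exchange argument of Lyons, Peres and Schramm~\cite{LPS}. For a pair counted by $Z$, let $(\lambda_0,\dots,\lambda_k)$ be the loop erasure of $X[0,m]$. Let $j$ be the least index such that $X$ visits $\lambda_j$ from time $m$ on, before hitting $F$. Define $i$ in the same way using $Y$ from time $n$ on.

Given $X[0,m]$ and $Y[0,n]$, the indices $i$ and $j$ are independent and identically distributed. So $i\le j$ with probability at least $1/2$. The points $\lambda_0,\dots,\lambda_j$ are never erased. Hence, if $i\le j$, the point $\lambda_i$ lies in $\gamma\cap U$, and $Y$ visits it before $F$.

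The number $Z'\le Z$ of pairs with $i\le j$ thus has $\E Z'\ge\E Z/2$. It follows that
\[
\Prob(Y\text{ hits }\gamma\cap U\text{ before }F)\ge\Prob(Z'>0)\ge\frac{(\E Z)^2}{4\,\E Z^2}\ge\frac{c\Lambda(\rho)}{\rho^D}.
\]
After its first visit to $\gamma\cap U$, the walk $Y$ avoids $F\cap B$ forever with probability at least $1/2$, by the definition of $U$. It has then hit $(F\cup\gamma)\cap B$ but not $F\cap B$. This proves~\eqref{gain}.

\emph{The gains accumulate.} Let the points arrive at unit rate per site during $[0,t]$, and write $\Phi_s$ for the value at time $s$. By~\eqref{gain} and monotonicity,
\[
1\ge\E\Phi_t-\Phi_0\ge c\Lambda(\rho)\int_0^t\Prob(\Phi_s\le\delta)\,ds\ge c\,t\Lambda(\rho)\,\Prob(\Phi_t\le\delta).
\]
For large $C_0$ this gives $\Prob(\Phi_t>\delta)\ge1/2$. Now apply~\eqref{local}.
\end{proof}

\subsection{Upper bounds}

We first prove
\begin{equation}
\mu(R\ge r)\le Cp(r). \label{arm}
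\end{equation}
We probe the wave with random ``ghost'' points, as in percolation~\cite{AB}, at increasing densities. They play the role of the successive meshes in Ref.~\cite{LLS}. Since $\mu$ has bounded mass, it suffices to bound $\mu(R\ge2r)$ for integer $r\ge1$.

For $k\ge0$ put
\[
r_k=2r-\frac r{k+1},\qquad\Sigma_k=\{x:r_k\le d(o,x)\le2r\},\qquad N_k=|W\cap\Sigma_k|,\qquad t_k=\frac{2^k}{\Lambda(r)}.
\]
Let $k_*$ be the first index with $t_k\ge1$. A wave is connected, so $R\ge2r$ forces $N_k\ge1$ for all $k$. Considering the first $k$ with $t_kN_k\ge1$ gives
\begin{equation}
\mathbf 1\{R\ge2r\}\le t_0N_0+e\sum_{k=1}^{k_*}t_kN_k\,e^{-t_{k-1}N_{k-1}}. \label{tele}
\end{equation}
The exponential is the probability that $W$ misses a Poisson set $\mathcal G_k$ of intensity $t_{k-1}$ in $\Sigma_{k-1}$. Let $\pi_k$ be the probability that an independent walk from $o$ reaches $\Sigma_k$ before $F(\mathcal G_k)$. By~\eqref{ghost} and~\eqref{sums},
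\begin{equation}
\mu(N_0)\le Cr^w,\qquad\mu\bigl(N_ke^{-t_{k-1}N_{k-1}}\bigr)\le Cr^w\pi_k. \label{pik}
\end{equation}

To bound $\pi_k$, fix $C_1\ge2$ with $C_1^D\ge2C_0$, and put
\[
\rho=C_1r\,2^{-k/D},\qquad n_k=\Bigl\lfloor\frac{r_k-r_{k-1}}{7\kappa\rho}\Bigr\rfloor=\Bigl\lfloor\frac{2^{k/D}}{7\kappa C_1k(k+1)}\Bigr\rfloor.
\]
For $1\le k\le k_*$ we have $2^k<2\Lambda(r)\le2r^D$, so $\rho\ge1$. If $n_k\ge1$, then $\rho\le r$. Since $\Lambda(r)/r^D$ is nonincreasing, $t_{k-1}\Lambda(\rho)\ge C_1^D/2\ge C_0$, and the Lemma applies.

Choose integers $b_1<\dots<b_{n_k}$ such that the intervals $[b_i-2\kappa\rho,\,b_i+2\kappa\rho]$ are disjoint and lie in $[r_{k-1},r_k)$. When the walk first reaches distance $b_i$ from $o$, at a site $y_i$, reveal the ghosts in $B(y_i,\rho)$ and run Wilson's algorithm from them. These balls are disjoint subsets of $\Sigma_{k-1}$, so the ghosts are fresh at each stage. At the end, process the remaining ghosts. Given the walk, this is Wilson's algorithm in a particular order. The final set therefore has the law of $F(\mathcal G_k)$ and is independent of the walk.

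The walk leaves $B(y_i,\kappa\rho)$ before it reaches distance $b_{i+1}$ or $\Sigma_k$. At each stage, conditionally on the earlier ones, it hits the current tree with probability at least $c_0$. Thus $\pi_k\le(1-c_0)^{n_k}$. Equations~\eqref{tele} and~\eqref{pik} give
\[
\mu(R\ge2r)\le\frac{Cr^w}{\Lambda(r)}\Bigl(1+\sum_{k\ge1}2^k(1-c_0)^{n_k}\Bigr).
\]
The series converges and does not depend on $r$. This proves~\eqref{arm}.

An avalanche reaches distance $r$ only if one of its waves does, so $\Prob(R(\Av)\ge r)\le Cp(r)$. The mean number of topplings in $B(o,r)$ is at most $Cr^w$, by Dhar's formula. Markov's inequality then gives
\[
\Prob(S\ge\Lambda(r))\le\Prob(R(\Av)\ge r)+Cr^w/\Lambda(r)\le Cp(r).
\]
The same argument bounds $\mu(|W|\ge\Lambda(r))$. Since $|\Av|\le S$, all the upper bounds in the Theorem follow.

\subsection{Lower bounds}

Choose $K_1$ so that $Q=B(o,K_1r)\setminus B(o,r)$ has at least $r^D$ sites. Put $B'=B(o,\kappa K_1r)$, and assume $B'\subset V$. Let $M$ be the number of sites of $Q$ that the forest joins to $o$ by a path inside $B'$.

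A site $x$ is counted if its Wilson walk hits $o$ before leaving $B'$. This has probability $g_{B'}(x,o)/g_{B'}(o,o)$. Hence~\eqref{killed} gives the first of the two bounds
\begin{equation}
\mu(M)\ge cr^w,\qquad\mu(M^2)\le Cr^w\Lambda(r). \label{mom}
\end{equation}
For $D<2w$, or for bounded $r$, the second follows from $M\le Cr^D$ and $\mu(M)\le Cr^w$.

In the other cases, start Wilson's algorithm at $x$ and then at $y$. If both are counted, the walk $X$ from $x$ hits $o$, at a time $T_o$, and the walk from $y$ hits $J=X[0,T_o]\cap B'$. By~\eqref{sums}, $\sum_{y\in Q}h_J(y)\le Cr^w\capa J$. Reversing the path $X$ changes its probability only by a ratio of degrees. Therefore
\[
\mu(M^2)\le Cr^w\sum_{x\in Q}\E_x[\capa J;\,T_o<\infty]\le Cr^w\,\E_o[L\capa\mathcal X].
\]
Here $\mathcal X=X[0,\infty)\cap B'$, and $L$ is the total time spent in $B''=B(o,(\kappa K_1+1)r)$. It remains to show that $\E_o[L\capa\mathcal X]\le C\Lambda(r)$.

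\emph{The case $D>2w$.} Use $\capa\mathcal X\le d_*L$ and~\eqref{Kac}.

\emph{The case $D=2w$.} Call a time $m$ good if $\sum_ng(X_m,X_n)\ge c_1\ln r$, where $n$ runs from $m$ until the walk leaves $B(X_m,r)$.

For each $j\ge0$ with $3\cdot4^j\le r$, wait until the walk is at distance $2\cdot4^j$ from $X_m$. Then follow it until it leaves the ball of radius $4^j$ about that position. These stretches are disjoint in time. Given the past, each lasts at least $c4^{jw}$ steps with probability at least $c$. It then adds a constant to the sum, because $\zeta=w$. For small $c_1$, a binomial tail bound shows that $m$ is bad with probability at most $Cr^{-\beta}$, given $X[0,m]$, for some $\beta>0$.

Let $J'$ be the set of points of $B'$ visited at good times. The last-exit formula gives
\[
c_1\ln r\,\capa J'\le\sum_{v\in J'}e_{J'}(v)\sum_{n:X_n\in B''}g(v,X_n)=\sum_{n:X_n\in B''}h_{J'}(X_n)\le L.
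\]
The number $L_b\le L$ of bad times spent in $B'$ has mean at most $Cr^{w-\beta}$. So
\[
\E[LL_b]\le(\E L^3)^{1/2}(\E L_b)^{1/2}\le Cr^{2w-\beta/2}.
\]
Since $\capa\mathcal X\le\capa J'+d_*L_b$, we get $\E_o[L\capa\mathcal X]\le Cr^{2w}/\ln r$. This completes the proof of~\eqref{mom}.

\emph{Waves.} Since $M>0$ implies $R\ge r$, the bound~\eqref{arm} gives $\mu(M;\,M<\epsilon\Lambda(r))\le C\epsilon r^w$. For small $\epsilon$ this is less than half of $\mu(M)$. Cauchy--Schwarz and~\eqref{mom} then yield
\begin{equation}
\mu\bigl(R\ge r,\ |W|\ge\epsilon\Lambda(r)\bigr)\ge\mu(M\ge\epsilon\Lambda(r))\ge\frac{\mu(M)^2}{4\mu(M^2)}\ge cp(r). \label{low}
\end{equation}
Replacing $r$ by a fixed multiple of $r$ removes $\epsilon$. This proves (a), and with it (b).

\emph{Avalanches for $D>2w$.} We must rule out that the large waves are concentrated in a few avalanches. Fix a site $y$ at distance $\ell$ from $o$. If $x,y\in W$, the Wilson walk from $x$ passes through some site $v$ on its way to $o$, and the walk from $y$ visits $v$. Summing over $x\in Q$ by~\eqref{sums}, and over $v$ in dyadic shells, gives
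\[
\mu(M;\,y\in W)\le C\sum_{x\in Q}\sum_vg(x,v)g(v,o)g(y,v)\le Cr^w\sum_vg(o,v)g(y,v)\le Cr^w\ell^{2w-D}.
\]
Take $\ell$ to be a large constant, and $K\ge\ell$. Then $M\mathbf 1\{y\notin W\}$ also satisfies~\eqref{mom}. So~\eqref{low} holds for the waves that miss $y$.

Only boundedly many waves of one avalanche can miss $y$. Let $u(x)$ be the number of topplings at $x$, so that $m(x)=u(o)-u(x)\ge0$ waves miss $x$. If $\eta'$ is the final configuration, then for $x\in V$,
\[
\sum_{x'\sim x}\bigl(m(x')-m(x)\bigr)=\Delta u(x)=\eta(x)+\delta_o(x)-\eta'(x)\le\deg x.
\]
Thus $m(x')\le d_*(m(x)+1)$ for each neighbor $x'$ of $x$. Starting from $m(o)=0$ and following a geodesic, we find $m(y)\le(2d_*)^\ell$. Therefore
\[
\Prob\bigl(R(\Av)\ge r,\ |\Av|\ge\epsilon\Lambda(r)\bigr)\ge(2d_*)^{-\ell}c\,p(r).
\]
Rescaling $r$ as before proves (c), and completes the proof of the Theorem.\hfill$\square$

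\subsection{Composition yields $q(D,\alpha)$}

Put $s=\Lambda(r)$ and $w=2/\alpha$. For $s\ge2$ and $V$ large enough, part (a) becomes
\begin{equation}
\mu(|W|\ge s)\asymp\begin{cases}s^{-1+2/(\alpha D)},&2<\alpha D<4,\\ (\ln s/s)^{1/2},&\alpha D=4,\\ s^{-1/2},&\alpha D>4.\end{cases} \label{tail}
\end{equation}
The $q$-exponential density, proportional to $[1+(q-1)s/s_0]^{-1/(q-1)}$, has tail exponent $(2-q)/(q-1)$. We define the Tsallis index of a size distribution by matching this exponent. Equation~\eqref{tail} then gives the closure
\begin{equation}
\boxed{\;q=\max\Bigl\{\frac53,\ \frac{3\alpha D-2}{2\alpha D-2}\Bigr\}\;} \label{closure}
\end{equation}
For $2<\alpha D\le4$, any two of the three numbers determine the third. For example, $\alpha=2(q-1)/[(2q-3)D]$.

\subsection{Uniqueness}

No further relation among the three numbers holds on this class of graphs. Barlow~\cite{Barlow} constructed, for every $D\ge1$ and $2\le w\le D+1$, a graph satisfying sub-Gaussian heat kernel bounds with these exponents. When $D>w$ it satisfies~\eqref{H}. The triples realized by sandpile waves under~\eqref{H} are therefore exactly those with
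\[
0<\alpha\le1,\qquad\alpha D>2,\qquad q\text{ given by Eq.~\eqref{closure}}.
\]
At $D=3$, for instance, $q$ takes every value in $[7/4,2)$. Neither $q$ nor $\alpha$ is a function of $D$ alone.

\section{VALIDATION AGAINST KNOWN CASES}

On $\Z^d$ we have $D=d$ and $w=2$. Equation~\eqref{tail} reproduces the exponent $1/3$ of Ref.~\cite{LLS} for $d=3$, and the exponent $1/2$ of Ref.~\cite{Hut} for $d\ge5$. For $d=4$ it gives a logarithmic correction, as expected from Refs.~\cite{KLGP,HS}. For $2<\alpha D<4$ it proves the cumulative form of the scaling prediction of Refs.~\cite{DV,DPV}.

The Theorem also covers transient Sierpi\'nski carpet graphs, whose heat kernel bounds are in Ref.~\cite{BB}. It covers the products SG$^n$, $n\ge2$, of the $4$-regular gasket graph as well. Their Green function is the time integral of a product of continuous-time gasket heat kernels. The bounds of Ref.~\cite{Jones} then give~\eqref{H} with $D=n\log_23$ and $w=\log_25$. We report no simulations or data fits.

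\section{GEOMETRIC PICTURE}

In the space $(q,D,\alpha)$, Eq.~\eqref{closure} is a surface whose height depends only on the spectral dimension $\alpha D$. It descends from $q=2$ at the recurrence threshold $\alpha D=2$ to $q=5/3$ at $\alpha D=4$, and is flat beyond. The logarithm in~\eqref{tail} appears along the crease.

The Troika curve does not meet this surface. Transience requires $D>2$, where $1+1/D<3/2$, whereas Eq.~\eqref{closure} always gives $q\ge5/3$.

\section{DISCUSSION}

The closure comes from comparing two counts. Conservation of sand fixes the mean number of topplings within distance $r$ at order $r^w$. The Lemma fixes the size of a wave that reaches this distance at order $\Lambda(r)$. Their ratio is the frequency $p(r)$ of such waves.

The result has three limits. First, for avalanches from a conservative site with $\alpha D\le4$, we have proved only the upper bounds. If such avalanches have a Tsallis index, it is at most the value~\eqref{closure}. Equality would follow from a bound on the number of large waves in one avalanche. An early version of Ref.~\cite{LLS} states equality on $\Z^3$ by giving the first wave the forest distribution. That distribution counts all waves together, and we do not use this step.

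Second, transience cannot simply be dropped. For $V=\{-n,\dots,n\}\subset\Z$ and $o=0$, each interval containing $o$ has weight $1/(2n+2)$. Hence $\mu(|W|=s)=s/(2n+2)$ for $s\le n$, while the scaling exponent $2-w/D$ would be $0$.

Third, $q$ here is the tail index of event sizes. We do not claim that the whole distribution is a $q$-exponential, or that an index measured from another observable obeys Eq.~\eqref{closure}.

\section{CONCLUSIONS}

On every transient graph with power-law volume growth and Green function, the radius and size tails of sandpile waves are determined, up to constants, by $D$ and $\alpha$. This replaces a postulated curve by the proved closure~\eqref{closure}, every admissible point of which is realized. The main open problems are the lower bound for conservative avalanches when $\alpha D\le4$ and the extension to recurrent fractals.

\end{document}
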